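\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\C{\mathbb C}\def\F{\mathbb F}
\def\PP{\mathbb P}\def\X{\mathcal X}\def\bU{\mathbf U}\def\bF{\mathbf F}
\def\GT{\mathrm{GT}}\def\Fr{\mathrm{Fr}}\def\Conf{\mathrm{Conf}}
\def\Int{\mathrm{Int}}\def\tr{\mathrm{tr}}\def\Gal{\mathrm{Gal}}

\begin{document}

\title[A Lefschetz criterion for Frobenius elements]
{A Lefschetz criterion for Frobenius elements in\\
the pro-$p$ Grothendieck--Teichm\"uller group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
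Ihara's Galois representation attaches to each prime $\ell\ne p$ a conjugacy
class in the pro-$p$ Grothendieck--Teichm\"uller group. For odd $p$, we
characterize these classes without reference to arithmetic. An element is
conjugate to a positive power of a Frobenius element if and only if the
Lefschetz numbers of its powers on the Galois $p$-covers of the moduli spaces
$M_{0,n}$ are non-negative integers. This determines which elements of the
group are conjugate to Galois elements.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an odd prime $p$. The pro-$p$ fundamental group $F$ of
$\PP^1\setminus\{0,1,\infty\}$ is free on the loops $x,y$ around $0,1$.
The Galois action on $F$, whose study goes back to Ihara's article \cite{I86},
gives a homomorphism $\rho:G_\Q\to\GT_p$ to Drinfeld's pro-$p$
Grothendieck--Teichm\"uller group. This group consists of the automorphisms
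\begin{equation}\label{GT}
x\mapsto x^\lambda,\qquad y\mapsto f^{-1}y^\lambda f
\qquad(\lambda\in\Z_p^\times,\ f\in[F,F])
\end{equation}
that satisfy the three relations of \cite[\S4]{Dr} (see also \cite{I90}).
On the local Galois group at $p$, certain coefficients of $f$ are evaluated by
the Coleman--Ihara formula, which Nakamura, Sakugawa and Wojtkowiak \cite{NSW}
extended to Galois polylogarithms. At a prime $\ell\ne p$ the representation is
unramified, and an arithmetic Frobenius gives an element $\Fr_\ell\in\GT_p$
with $\lambda=\ell$. One of the problems raised in \cite{I86} is to describe
its conjugacy class. Ihara described its action on the metabelian quotient of
$F$ by Jacobi sums, that is, by counting points on Fermat curves.

We show here that the property of counting points characterizes these classes.
Let $\Gamma_n$ be the pro-$p$ fundamental group of the moduli space $M_{0,n}$.
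An element $\phi=(\lambda,f)$ of $\GT_p$ defines an outer automorphism of each
$\Gamma_n$. For an automorphism $\alpha$ in this outer class and an open normal
subgroup $U\subset\Gamma_n$ with $\alpha(U)=U$, put
\begin{equation}\label{Lef}
L(\alpha,U)=\lambda^{n-3}\sum_i(-1)^i\,\tr\bigl(\alpha\mid H^i(U,\Q_p)\bigr),
\end{equation}
where $\alpha$ acts by transport of structure. We call these $p$-adic numbers
the \emph{Lefschetz numbers} of $\phi$ on $\Gamma_n$.

\begin{theorem}[Proposition \ref{easy}, Theorem \ref{hard}]\label{main}
For $\phi\in\GT_p$ the following conditions are equivalent.
\begin{itemize}
\item[(a)] $\phi$ is conjugate in $\GT_p$ to $\Fr_\ell^r$ for some prime
$\ell\ne p$ and some $r\ge1$.
\item[(b)] For all $k\ge1$ and $n\ge4$, the Lefschetz numbers of $\phi^k$ on
$\Gamma_n$ are non-negative rational integers.
\item[(c)] For each $k\ge1$ there is an $n$ such that all Lefschetz numbers of
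$\phi^k$ on $\Gamma_n$ are zero.
\end{itemize}
\end{theorem}

Conditions (b) and (c) concern braid groups only. No field occurs in them, and
even the fact that $\lambda$ is a prime power is part of the conclusion. We
obtain a group-theoretic description of the Galois elements up to conjugacy.

\begin{corollary}\label{density}
An element of $\GT_p$ is conjugate to an element of $\rho(G_\Q)$ if and only if
it is a limit of elements satisfying {\rm(c)}. In particular, $\rho$ is
surjective if and only if the elements satisfying {\rm(c)} are dense in $\GT_p$.
\end{corollary}

The proof constructs a finite field from $\phi$. In \S2 we review the action of
$\GT_p$, and deduce from (c) that each $\phi^k$, composed with a suitable braid,
has vanishing Lefschetz numbers on a punctured sphere. In \S3 we show that
such a sphere has a $3$-transitive group of symmetries. This identifies its
punctures with $\PP^1(\F_Q)$, compatibly with Frobenius and with Kummer covers.
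In \S4 we prove that these compatibilities determine the Galois multiple
polylogarithms of the sphere, and we deduce that $\phi$ is conjugate to a
Frobenius element. The Appendix treats elements of the profinite group
$\widehat{\GT}$. For these it is enough to assume positivity on covers of
$\PP^1\setminus\{0,1,\infty\}$.

Let us compare this with earlier work. The Lie algebra of the pro-algebraic
Grothendieck--Teichm\"uller group is now known, by Brown's theorem \cite{Br} and
OpenAI's proof of the Deligne--Drinfeld conjecture (see \cite{Wi}). We use
neither result. Our question is an integral one, because in $\GT(\Q_p)$ all
elements with $\lambda=\ell$ are conjugate. The detection of rational points by
Lefschetz numbers of covers is taken from Tamagawa \cite{Ta}, where the finite
field is given in advance. The closest converse statements known to us are the
theorem of Ellenberg and Larsen \cite{E-L} on positive motivic measures, and
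O'Desky's characterization of Jacobi sums \cite{OD}, which concerns the abelian
level. Proposition \ref{cover} is a many-point form of Enriquez's distribution
relation \cite{En}. The induction in \S4, which alternates translations with
Kummer covers, is modelled on Anderson--Ihara \cite{A-I} and on the explicit
formula of \cite{N-W} that underlies \cite{NSW}.

We do not prove that $\rho$ is surjective, or that the conjugating element in
(a) comes from $G_\Q$. The proof uses the classification of finite simple groups
once, through Theorem \ref{CFSG}.

\medskip
{\bf Notation:} Outside the Appendix, all fundamental groups are pro-$p$
completed. We write $\Int(g)$ for $h\mapsto ghg^{-1}$, and $g\alpha$ for
$\Int(g)\circ\alpha$. An \emph{outer class} of a group $\Gamma$ is a coset
$\Gamma\alpha$ in $\mathrm{Aut}(\Gamma)$. The ordered configuration space of
$n$ points of $X$ is $\Conf_n(X)$.

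\section{Review of braid groups and Lefschetz numbers}

\subsection{The action of $\GT_p$}
Put $P_n=\pi_1(\Conf_n(\C))$, and $\Gamma_S=\pi_1(M_{0,S})$ for a finite set $S$
with $|S|\ge3$. Forgetting an additional point $*$ gives an exact sequence
\[
1\to\Pi_S\to\Gamma_{S\cup*}\to\Gamma_S\to1,
\]
in which $\Pi_S$ is the fundamental group of a sphere punctured at $S$. Thus
$\Gamma_S$ is an iterated extension of non-abelian free groups of finite rank,
and its center is trivial.

The group $\GT_p$ acts on $P_n$ and $\Gamma_S$ by outer automorphisms. An
automorphism in the outer class of $\phi=(\lambda,f)$ is called a
\emph{representative} of $\phi$. We need the following standard properties.
\begin{itemize}
\item[(G1)] Up to inner automorphisms, the action commutes with the maps induced
by relabelling points, by forgetting points, and by
$\Conf_n(\C)\to M_{0,n+1}$. On $\Gamma_4=F$ it is given by (\ref{GT}).
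\item[(G2)] A small loop of one point around another is sent to a conjugate of
its $\lambda$-th power.
\item[(G3)] Let $P_m\times P_n\to P_{m+n-1}$ be the homomorphism that replaces
one point by a small cluster of $n$ points. Any two representatives on $P_m$ and
$P_n$ are compatible with some representative on $P_{m+n-1}$.
\end{itemize}
See \cite[\S4]{Dr}, \cite{BN}, \cite{Fr} for pro-unipotent completions, and
\cite{H-S}, \cite{Ho} for profinite completions. The pro-$p$ groups are
subgroups of the pro-unipotent ones, and Drinfeld's formulas preserve them.
The outer Galois action on $\Gamma_S$ is the composite of this action with
$\rho$ (\cite{I-M}).

Let $E_S(\phi)$ be the set of representatives of $\phi$ on $\Gamma_S$. For
$T\subset S$ with $|T|\ge3$, an element $\omega\in E_S(\phi)$ induces
$\omega_T\in E_T(\phi)$. The lifts of $\omega$ to $E_{S\cup*}(\phi)$ restrict
bijectively onto an outer class of $\Pi_S$, which we denote by $A(\omega)$.

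\begin{lemma}\label{weights}
Suppose that $\lambda$ is not a root of unity. If two lifts of $\omega$ are
conjugate under $\Gamma_{S\cup*}$, then they are conjugate under $\Pi_S$.
\end{lemma}

\begin{proof}
The image in $\Gamma_S$ of a conjugating element is fixed by $\omega$. The group
$\Gamma_S$ has an $\omega$-stable filtration with quotients of the form $\Pi_T$.
By (G2), $\omega$ acts as $\lambda^i$ on the $i$-th lower central quotient of
$\Pi_T$, which is torsion-free. Hence $\omega$ fixes only the identity.
\end{proof}

\subsection{Lefschetz numbers and the trace measure}
Formula (\ref{Lef}) makes sense for every open $\alpha$-stable subgroup. We also
use it for the group of a punctured sphere, with the factor $\lambda$ in place
of $\lambda^{n-3}$. If $U'\subset U$ are open and $\alpha$-stable, with $U'$
normal in $U$, then $H^*(U,\Q_p)=H^*(U',\Q_p)^{U/U'}$. Therefore
\begin{equation}\label{average}
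L(\alpha,U)=\frac1{[U:U']}\sum_{g\in U/U'}L(g\alpha,U').
\end{equation}
Since $\alpha$ acts on $H^1(\Pi_S,\Q_p)$ as $\lambda^{-1}$, the
Hochschild--Serre spectral sequence gives
\begin{equation}\label{total}
L(\alpha,\Pi_S)=\lambda+1-|S|,\qquad
L(\alpha,\Gamma_n)=\prod_{j=2}^{n-2}(\lambda-j).
\end{equation}
We call an outer class $E$ \emph{pointless} if $L(\alpha,U)=0$ for all
$\alpha\in E$ and all open normal $\alpha$-stable subgroups $U$. The measure in
the next lemma is the pro-$p$ form of the Reidemeister trace.

\begin{lemma}\label{measure}
Let $\Gamma$ be $\Gamma_S$ or $\Pi_S$, and let $E=\Gamma\alpha$ be one of the
outer classes above. Regard $E$ as a coset in
$\mathcal G=\Gamma\rtimes\alpha^{\hat\Z}$, and let $E^\natural$ be the profinite
space of its $\Gamma$-conjugacy classes. There is a $\Z_p$-valued measure
$\mu_E$ on $E^\natural$ such that
\[
\sum_i(-1)^i\,\tr\bigl(\alpha\mid H^i(\Gamma,V)\bigr)
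=\int_{E^\natural}\tr(e\mid V)\,d\mu_E(e)
\]
for every continuous finite-dimensional $p$-adic representation $V$ of
$\mathcal G$. The class $E$ is pointless if and only if $\mu_E=0$.
\end{lemma}

\begin{proof}
Take a finite resolution $C_\bullet$ of $\Z_p$ by free $\Z_p[[\Gamma]]$-modules
of finite rank. Lift the identity of $\Z_p$ to a chain map $j$ with
$j(gc)=(\alpha^{-1}g\alpha)j(c)$. Then $\alpha$ acts on
$\mathrm{Hom}_\Gamma(C_i,V)$ by $u\mapsto\alpha uj$. This is a matrix with
entries in $\alpha\Z_p[[\Gamma]]$ that does not depend on $V$. The alternating
sum over $i$ of its diagonal entries is a measure on $E$. Let $\mu_E$ be its
image on $E^\natural$.

Let $\beta\in E$, and let $U$ be open, normal and stable. Take for $V$ the
permutation representation on $\mathcal G/U\beta^{\hat\Z}$. By Shapiro's lemma,
$L(\beta,U)$ is a non-zero multiple of the measure of the set of classes that
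agree with the class of $\beta$ modulo $U$. Every open and closed subset of
$E^\natural$ is a finite disjoint union of such sets. This proves the last
assertion.
\end{proof}

\begin{proposition}\label{easy}
In Theorem \ref{main}, {\rm(a)} implies {\rm(b)}, and {\rm(b)} implies {\rm(c)}.
Moreover {\rm(c)} implies
\begin{itemize}
\item[(d)] For each $k\ge1$ there are a finite set $S$ and
$\omega\in E_S(\phi^k)$ such that $A(\omega)$ is pointless.
\end{itemize}
\end{proposition}

\begin{proof}
Put $Q=\lambda^k$. Assume (a). We may take $\phi=\Fr_\ell^r$. By Grothendieck's
specialization theorem, a pair $(\alpha,U)$ defines a finite \'etale cover $Y$
of $M_{0,n}$ over $\F_Q$. Since $M_{0,n}$ is a pro-$p$ $K(\pi,1)$, the geometric
cohomology of $Y$ is that of $U$. The trace formula and Poincar\'e duality give
$L(\alpha,U)=|Y(\F_Q)|$, whence (b).

Assume (b). By (\ref{total}) for $n=4$, $Q$ is an integer $\ge2$. For $n=Q+2$ we
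get $L(\alpha,\Gamma_n)=0$. Now (\ref{average}) and non-negativity give (c).

Assume (c). By (\ref{total}), $Q$ is again an integer $\ge2$. Choose $S$ as
small as possible such that $E'=E_{S\cup*}(\phi^k)$ is pointless. Then
$E=E_S(\phi^k)$ is not pointless, so we can choose $\omega\in E$ whose class
lies in the support of $\mu_E$. Let $\mathcal G'\to\mathcal G$ be the groups of
Lemma \ref{measure} for $E'$ and $E$. For a representation $V$ of $\mathcal G'$
with finite image, define a continuous function on $E^\natural$ by
\[
\varphi_V(e)=\tr\bigl(e\mid H^0(\Pi_S,V)\bigr)-\tr\bigl(e\mid H^1(\Pi_S,V)\bigr).
\]
If $W$ is a representation of $\mathcal G$ with finite image, Hochschild--Serre
gives
\[
\int\tr(e\mid W)\,\varphi_V(e)\,d\mu_E(e)
=\int\tr(e'\mid W\otimes V)\,d\mu_{E'}(e')=0 .
\]
The characters of these $W$ span the locally constant functions on $E^\natural$.
Hence $\varphi_V\mu_E=0$. So $\mu_E$ vanishes on the open set where
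$\varphi_V\ne0$, and therefore $\varphi_V(\omega)=0$. By Lemma \ref{measure},
this says that $\mu_{A(\omega)}$ annihilates the character of every $V$. By
Lemma \ref{weights}, $A(\omega)^\natural$ is a closed subspace of
$E'^\natural$, so these characters span its locally constant functions. Thus
$\mu_{A(\omega)}=0$.
\end{proof}

\section{Complete lines and their finite fields}

\subsection{Basic setup and homogeneity}
The model for the following definition is $\PP^1\setminus\PP^1(\F_Q)$ with its
Frobenius action.

\begin{definition}
Let $Q\ge2$ be an integer prime to $p$. A \emph{line} $\X=(\Pi,S,A)$ of
\emph{norm} $Q$ consists of the following data.
\begin{itemize}
\item The fundamental group $\Pi$ of a sphere with a finite set $S$ of
punctures, $|S|\ge3$.
\item Inertia generators $t_s$ ($s\in S$), given up to conjugacy. They are the
positive loops, or their $c$-th powers for a common $c\in\Z_p^\times$.
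\item An outer class $A$ of $\Pi$ that sends each $t_s$ to a conjugate of
$t_s^Q$.
\end{itemize}
The line is \emph{complete} if $A$ is pointless. In that case $|S|=Q+1$.
A \emph{similitude} $\X\to\X'$ of \emph{multiplier} $\nu\in\Z_p^\times$ is a
group isomorphism that carries $A$ to $A'$, and $t_s$ to a conjugate of
$t_{\tau(s)}^\nu$, for some bijection $\tau:S\to S'$. An \emph{isomorphism} of
lines is a similitude of multiplier $1$.
\end{definition}

If $\psi\in\GT_p$ has $\lambda=Q$, each $\omega\in E_S(\psi)$ gives a line
$\X(\omega)=(\Pi_S,S,A(\omega))$. A line isomorphic to one of these is said to
be \emph{of type $\psi$}.

For a line $\X$ and $T\subset S$, let $\Pi_T$ be the quotient of $\Pi$ obtained
by filling in the punctures of $S\setminus T$, and let $A_T$ be the induced
class. We write $\alpha_s$ for an element of $A$ with $\alpha_s(t_s)=t_s^Q$. It
is unique up to conjugation and composition with $\Int(t_s^{\Z_p})$. So for
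$s\notin T$, its image in $A_T$ is unique up to conjugation.

\begin{lemma}\label{filling}
Let $\alpha$ be an automorphism of $\Pi$ that sends $t_s$ to a conjugate of
$t_{\tau(s)}^Q$, for a permutation $\tau$. Let $T\subset S$ be $\tau$-stable,
with $|T|\ge2$. Let $\bar U\subset\Pi_T$ be open, normal and stable, with
preimage $U\subset\Pi$. Then $L(\alpha,\bar U)-L(\alpha,U)$ is the number of
$\alpha$-fixed punctures of the cover $U$ that lie over $S\setminus T$.
\end{lemma}

\begin{proof}
The map $H^1(\bar U,\Q_p)\to H^1(U,\Q_p)$ is injective, and its cokernel has a
basis indexed by the punctures over $S\setminus T$. On this basis $\alpha$ acts
as $Q^{-1}$ times a permutation.
\end{proof}

\begin{proposition}\label{homog}
Let $\X$ and $\X'$ be complete lines of the same type $\psi$. Every bijection
from three punctures of $\X$ to three punctures of $\X'$ is induced by an
isomorphism $\X\to\X'$.
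\end{proposition}

\begin{proof}
Let $\X=\X(\omega)$, and let $T\subset S$ with $|T|\ge3$. We show that the
multiset of conjugacy classes of the lifts $\omega_{T\cup s}$ of $\omega_T$,
for $s\in S\setminus T$, depends only on $\omega_T$.

First, regarded as an element of $A(\omega_T)$, the lift $\omega_{T\cup s}$ is
conjugate to the image of $\alpha_s$. To see this, place a point of $T$ at
infinity and lift $\omega_{T\cup s}$ to $P_{|T|}$. Apply (G3) to the map that
replaces $s$ by a pair $\{s,*\}$. We obtain a representative on
$\Gamma_{T\cup\{s,*\}}$ that raises the loop of $*$ around $s$ to the power $Q$.
It induces $\omega_{T\cup s}$ when either point of the pair is forgotten.
Forgetting $*$ shows that it restricts to an $\alpha_s$ on $\Pi_{T\cup s}$.
Forgetting $s$ then gives the assertion.

Next let $\alpha\in A_T$. By completeness and Lemma \ref{filling},
\[
L(\alpha,\bar U)=\sum_{s\in S\setminus T}
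\bigl|\{g\in\Pi_T/\bar U:\
\alpha\equiv\Int(g)\,\alpha_s\,\Int(g)^{-1}\bmod\Int(\bar U)\}\bigr| .
\]
For small $\bar U$, the term of $s$ is zero if $\alpha_s$ is not conjugate to
$\alpha$. Otherwise it is the order of the centralizer of $\alpha$ in
$\Pi_T/\bar U$. So the Lefschetz numbers of $A(\omega_T)$ determine the
multiplicity of every class, as required.

Now let $\X'=\X(\omega')$. Suppose that a bijection $T\to T'$ carries the
conjugacy class of $\omega_T$ to that of $\omega'_{T'}$. This is automatic for
$|T|=3$. By what we have shown, the bijection extends to any further point of
$S$ with the same property. Since $|S|=|S'|$, induction gives a bijection that
carries the class of $\omega$ to that of $\omega'$.
\end{proof}

\subsection{Kummer covers}
Let $\X$ be a line of norm $Q$. For distinct $a,b\in S$, let
$h_{a,b}:\Pi\to\Z_p$ send $t_a$ to $1$, $t_b$ to $-1$, and the other $t_s$
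to $0$. For $z,w\in S\setminus\{a,b\}$ write $\alpha_w=g\alpha_z$, and put
\[
\kappa(a,b;z,w)=\frac{h_{a,b}(g)}{1-Q}\in\Q_p/\Z_p .
\]
Conjugating $\alpha_z$ or $\alpha_w$ changes $h_{a,b}(g)$ by a multiple of
$1-Q$, so $\kappa$ is well defined. It changes sign when $a$ and $b$ are
exchanged, and
$\kappa(a,b;z,w)+\kappa(a,b;w,v)=\kappa(a,b;z,v)$. Filling in other punctures
does not change it. A similitude of multiplier $\nu$ multiplies it by $\nu$.

Name three of the punctures $0,1,\infty$, and let $N>1$ be a power of $p$
dividing $Q-1$. The kernel $\tilde\Pi$ of $h_{0,\infty}$ modulo $N$ is the group
of the punctured sphere covering ours by $w\mapsto w^N$. An element
$\alpha\in A$ fixes its punctures $0$ and $\infty$. If $z\ne0,\infty$ and
$\alpha=g\alpha_z$, then $\alpha$ permutes the $N$ punctures over $z$ as the
translation by $h_{0,\infty}(g)$ on $\Z/N$.

Let $S'$ be the set of punctures of the cover fixed by $\alpha$, and let
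$\pi:S'\to S$ be the projection. We denote by $\X^{N,\alpha}$ the triple formed
by $\tilde\Pi_{S'}$, $S'$ and the outer class of $\alpha$.

\begin{proposition}\label{cover}
{\rm(1)} If $\X$ is complete, then $\X^{N,\alpha}$ is a complete line.

{\rm(2)} If $\X$ is of type $\psi$ and $|S'|\ge3$, then $\X^{N,\alpha}$ is of
type $\psi$.
\end{proposition}

\begin{proof}
(1) Every open subgroup of $\tilde\Pi$ contains an open characteristic subgroup
of $\Pi$. So the class $\tilde\Pi\alpha$ is pointless, by (\ref{average}). By
Lemma \ref{filling}, it remains so when the punctures moved by $\alpha$ are
filled in. In particular $|S'|=Q+1\ge3$.

(2) After filling in $S\setminus\pi(S')$, we may assume that $\alpha$ fixes all
punctures of the cover. Put $B_n=\pi_1(\Conf_n(\C^\times))=P_{n+1}$. Let
$\tilde B_n\subset B_n$ be the group of the cover
\[
O_n=\{w\in(\C^\times)^n:\ w_i^N\ne w_j^N\text{ for }i\ne j\},
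\]
whose deck group is $\mu_N^n$. A representative of $\psi$ on $B_n$ multiplies
winding numbers by $Q\equiv1\bmod N$. So it preserves $\tilde B_n$, and as an
outer automorphism of $\tilde B_n$ it commutes with the deck transformations.
Two representatives differ there by a deck transformation. By (G2), each
representative permutes the conjugacy classes of the inertia groups of the
hyperplanes $w_i=0$ and $w_i=\zeta w_j$ ($\zeta\in\mu_N$).

Let $\delta:\tilde B_n\to P_n$ be induced by the inclusion
$O_n\subset\Conf_n(\C)$. Take a base point with all $w_i$ close to $1$. The
motions close to $1$ form a subgroup of $\tilde B_n$ that $\delta$ maps
isomorphically onto $P_n$. By (G3), some representative $\psi_n$ preserves this
subgroup and acts on it as $\psi$. Then $\psi_n$ fixes the classes of the
hyperplanes $w_i=w_j$, so it permutes the other hyperplanes. The inertia groups
of the latter generate the kernel of $\delta$. Hence, up to inner automorphisms,
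\begin{equation}\label{distribution}
\delta\circ\psi_n=\psi\circ\delta .
\end{equation}

Write $S=\{0,\infty,z_1,\dots,z_M\}$, and extend $\alpha$ to a representative
$\hat\alpha$ on $B_{M+1}$, the last point being $*$. Put $n=MN+2$. Let
$c:B_{M+1}\to B_n$ replace each $z_i$ by a cluster of $N$ points and add one
point close to $0$. By (G3) there is a representative $\hat\alpha'$ on $B_n$
that satisfies $\hat\alpha'c=c\hat\alpha$ and preserves the braid group of each
cluster. Lift $c$ to $O_{M+1}\to O_n$ so that each cluster stays together. On
$\tilde B_n$ we can write $\hat\alpha'=\psi_n\gamma$ with a deck transformation
$\gamma$. Both $\hat\alpha'$ and $\psi_n$ fix the hyperplanes $w_i=w_j$ with
$i,j$ in the same cluster. So $\gamma$ is constant on each cluster.

Let $\gamma_0$ be the deck transformation that multiplies the points of each
cluster by the $N$ different elements of $\mu_N$. Then $e=\delta\gamma_0c$ is
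induced by the map
\[
O_{M+1}\to\Conf_n(\C),\qquad
(w_1,\dots,w_M,w_*)\mapsto\bigl(0,(\zeta w_i)_{i,\zeta},w_*\bigr).
\]
It identifies $\tilde\Pi$ with the kernel of forgetting $*$. By
(\ref{distribution}), $e\hat\alpha=\psi\delta\gamma_0\gamma c$ up to inner
automorphisms. As $\gamma$ is constant on clusters, $\delta\gamma_0\gamma c$ is
$e$ followed by a rotation of the plane and a relabelling of the points
$\zeta w_i$. The rotation is homotopic to the identity. The relabelling is
trivial, because $\alpha$ fixes all punctures. So $e\hat\alpha=\psi e$. This
says that $\alpha|_{\tilde\Pi}$ is the restriction of a representative
of $\psi$.
\end{proof}

\subsection{The finite field}\label{field}
We quote two theorems. The first is part of the classification of finite
multiply transitive groups.

\begin{theorem}[see \cite{Ca}, \cite{D-M}]\label{CFSG}
Let $H$ be a $3$-transitive permutation group of degree $Q+1>24$, where $Q+1$ is
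not a power of $2$. If $H$ does not contain the alternating group, then $Q$ is a
prime power, and the underlying set can be identified with $\PP^1(\F_Q)$ so that
$H\supset\mathrm{PSL}_2(\F_Q)$.
\end{theorem}

\begin{theorem}[McConnel \cite{Mc}]\label{McC}
Let $K$ be a finite field and $C$ a proper subgroup of $K^\times$. Let $f$ be a
permutation of $K$ that fixes $0$ and $1$ and satisfies
$(f(z)-f(w))/(z-w)\in C$ for all $z\ne w$. Then $f$ is a field automorphism.
\end{theorem}

From here through \S\ref{comparison}, $\phi$ satisfies (d), and $q$ denotes its
parameter $\lambda$. We assume that
\begin{equation}\label{normal}
q\text{ is a square},\qquad q\equiv1\bmod p,\qquad q>\max(24,p+1).
\end{equation}
For each $m\ge0$ choose a complete line $\X_m$ of type $\phi^{p^m}$. Its norm is
$Q=q^{p^m}$.

\begin{lemma}\label{L12}
The integer $q$ is a prime power, and the punctures of $\X_m$ can be identified
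with $\PP^1(\F_Q)$ so that the following hold.
\begin{itemize}
\item[(L1)] The maps $z\mapsto\zeta z+c$, with $c\in\F_Q$ and
$\zeta\in\mu_{p^\infty}(\F_Q)$, are induced by automorphisms of $\X_m$.
\item[(L2)] There is a homomorphism $\chi:\F_Q^\times\to\Q_p/\Z_p$, injective on
$\mu_{p^\infty}(\F_Q)$, such that
$\kappa(s,\infty;z,w)=\chi\bigl((w-s)/(z-s)\bigr)$.
\end{itemize}
\end{lemma}

\begin{proof}
The automorphisms of $\X_m$ induce a permutation group $H$ on $S$, which is
$3$-transitive by Proposition \ref{homog}. For any three punctures $0,1,\infty$,
put $\chi(z)=\kappa(0,\infty;1,z)$. Apply Proposition \ref{cover}(1) with $N=p$
to $\alpha=t_0^i\alpha_1$, for $0\le i<p$. Each of these fixes $Q+1$ punctures
of the cover. Hence $(Q-1)\chi(z)$ takes each value modulo $p$ exactly
$(Q-1)/p\ge2$ times on $S\setminus\{0,\infty\}$. In particular $\chi$ is not
constant on $S\setminus\{0,1,\infty\}$, so $H$ is not $4$-transitive. As $Q$ is
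a square, $Q+1$ is not divisible by $4$. So Theorem \ref{CFSG} applies. It gives
(L1), because roots of unity of odd order are squares.

Now let $0,1,\infty$ have their usual meaning in $\PP^1(\F_Q)$. Invariance under
$z\mapsto cz$ gives $\chi(cz)=\chi(c)+\chi(z)$ for every square $c\ne0$. The map
$z\mapsto1/z$ lies in $\mathrm{PSL}_2(\F_Q)$, because $-1$ is a square. It gives
$\chi(1/z)=-\chi(z)$. Therefore $\chi(z)=\chi(z^2)-\chi(z)$, and
$\chi(z)=\frac12\chi(z^2)$ is a homomorphism. By the first paragraph, the order
of some value of $\chi$ is the full $p$-part of $Q-1$. Invariance under
translations now gives (L2).
\end{proof}

Write $q=\ell^r$ with $\ell$ prime, and put
\[
K_j=\F_{q^{p^j}},\qquad
D=\Gal\bigl(\F_q(\mu_{p^\infty})/\F_\ell(\mu_{p^\infty})\bigr).
\]
The order $d$ of $D$ is finite and prime to $p$. The group $D$ restricts onto
the group of automorphisms of $K_j$ that fix $\mu_{p^\infty}(K_j)$. All $p^n$-th
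roots of elements of $K_j$ lie in $K_{j+n}$.

\begin{lemma}\label{rigid}
Let $j\le m$. A permutation $f$ of $K_j$ that fixes $0$ and preserves all
$\kappa(s,\infty;z,w)$ has the form $z\mapsto c\,\epsilon(z)$, with
$c\in K_j^\times$ and $\epsilon\in D$.
\end{lemma}

\begin{proof}
We may assume $f(1)=1$. By (L2), the difference $\chi(f(z)-f(s))-\chi(z-s)$ does
not depend on $z\ne s$. It is symmetric in $z$ and $s$, since $\chi(-1)=0$. So
it is constant, and its value at $(1,0)$ is zero. By Theorem \ref{McC}, $f$ is a
field automorphism. It preserves $\chi$, so it fixes $\mu_{p^\infty}(K_j)$.
\end{proof}

\begin{proposition}\label{L34}
The line $\X_m$ has the following further properties.
\begin{itemize}
\item[(L3)] The map $z\mapsto z^{q^d}$ is induced by a similitude of multiplier
$q^d$.
\item[(L4)] For $N=p^n$ with $1\le n\le m$, there is an isomorphism
$\X_m\cong\X_m^{N,\alpha_1}$, fixing $0$ and $\infty$, under which
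$\pi(z)=f(z^N)$. Here $f$ permutes the $N$-th powers in $K_m$, and it agrees on
$K_{m-n}$ with an element $\epsilon$ of $D$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $\X_m=\X(\omega)$ and take $\eta\in E_S(\phi)$. A lift of $\eta$ gives a
similitude of multiplier $q$ from $\X(\omega)$ to $\X(\eta\omega\eta^{-1})$. The
latter line is therefore complete, and it has the same type. By Proposition
\ref{homog}, $\X_m$ has a similitude $\beta$ to itself, of multiplier $q$, that
fixes $0,1,\infty$. By Lemma \ref{rigid}, every such similitude acts on the
punctures as $z\mapsto\epsilon(z^q)$ for some $\epsilon\in D$. Taking $\beta^d$
gives (L3).

Propositions \ref{cover} and \ref{homog} give an isomorphism
$\X_m\cong\X_m^{N,\alpha_1}$ that sends $0,1,\infty$ to $0$, the puncture
of $t_1$, and $\infty$. The image of $\pi$ on $K_m^\times$ is the set where
$\frac{Q-1}N\chi$ vanishes, which is the set of $N$-th powers. The deck
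transformations are automorphisms of the line, because $Q\equiv1\bmod N$. They
fix $0$ and $\infty$, and they form a permutation group of order $N$. Since
$p\nmid d$, Lemma \ref{rigid} shows that this group is $\mu_N$. Hence
$\pi(z)=f(z^N)$, where $f$ permutes the $N$-th powers and fixes $0$ and $1$.

Normalize $\beta$ so that $\beta(t_1)=t_1^q$. Then $\beta$ induces a similitude
of $\X_m^{N,\alpha_1}$ of multiplier $q$, which fixes the three punctures just
named. By the first paragraph, $\beta^d$ acts as $z\mapsto z^{q^d}$ on both the
source and the target of $\pi$. So $f$ commutes with this map. As $p\nmid d$, it
follows that $f$ preserves $K_{m-n}$.

An element $\alpha_z$ of the cover is the restriction of an $\alpha_{\pi(z)}$.
For $z=0$ this uses the uniqueness of roots in a free pro-$p$ group. Also,
$h_{\pi(s),\infty}$ restricts to $\sum_{\zeta\in\mu_N}h_{\zeta s,\infty}$, and
this includes the case $s=0$. So for $z^N,w^N\ne s^N$,
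\[
\kappa\bigl(f(s^N),\infty;f(z^N),f(w^N)\bigr)
=\sum_{\zeta\in\mu_N}\chi\Bigl(\frac{w-\zeta s}{z-\zeta s}\Bigr)
=\kappa(s^N,\infty;z^N,w^N).
\]
Lemma \ref{rigid}, applied to $f$ on $K_{m-n}$, gives (L4).
\end{proof}

\begin{remark}\label{geometric}
Let $\X'_m$ be the line given by the geometric fundamental group of
$\PP^1\setminus\PP^1(K_m)$ and the Frobenius of $K_m$. Its inertia generators
are fixed by a generator of $\Z_p(1)$. It satisfies (L1) and (L3), and it
satisfies (L2) by Kummer theory. Changing the generator multiplies its character
by an arbitrary unit. We choose the generator so that $\X'_m$ and $\X_m$ have
the same character $\chi$. The map $z\mapsto z^N$ gives (L4) with $f$ the
identity. The elements of $D$ have trivial cyclotomic character, so they are
induced by automorphisms of $\X'_m$. Hence $\X'_m$ satisfies (L4) with
$f=\epsilon$ for \emph{every} $\epsilon\in D$.
\end{remark}

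\section{Proof of the main theorem}

\subsection{Galois polylogarithms of a line}\label{polylog}
Let $\X$ be a line of norm $Q$, and let $\infty\in T\subset S$ with $|T|\ge3$.
Let $\bU_T$ be the group of group-like elements in
$\Q_p\langle\!\langle e_s:s\in T\setminus\{\infty\}\rangle\!\rangle$, where the
$e_s$ are primitive. Let $\bU_T^k$ be the subgroup of elements congruent to $1$
modulo degree $k$. We write $[c]$ for the automorphism $e_s\mapsto ce_s$.

An element $\alpha\in A_T$ acts on the $k$-th lower central quotient of $\Pi_T$
as $Q^k$. So its eigenspaces grade the Lie algebra of the pro-unipotent
completion over $\Q_p$. Hence there is a unique continuous homomorphism
$\iota_\alpha:\Pi_T\to\bU_T$ with
\[
\iota_\alpha(t_s)\equiv1+e_s\ \text{ modulo degree }2\quad(s\ne\infty),\qquad
\iota_\alpha\circ\alpha=[Q]\circ\iota_\alpha .
\]
It identifies $\bU_T$ with the pro-unipotent completion of $\Pi_T$. For
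$g\in\Pi_T$, the equation
\begin{equation}\label{Lang}
u\cdot[Q](u)^{-1}=\iota_\alpha(g)
\end{equation}
has a unique solution $u\in\bU_T$, found degree by degree. It satisfies
$\iota_\alpha=\Int(u)\circ\iota_{g\alpha}$. This identity also characterizes
$u$, since $\bU_T$ has trivial center.

For $a,b\in S\setminus T$, write $\iota_a$ and $\iota_b$ for the homomorphisms
attached to $\alpha_a$ and $\alpha_b$. If $\iota_a=\Int(u)\circ\iota_b$, put
\[
\mathcal P_T(a,b)=\iota_a(\Pi_T)\,u=u\,\iota_b(\Pi_T)\subset\bU_T .
\]
This set does not depend on the choice of $\alpha_a$ and $\alpha_b$. For the
geometric line, it is the set of \'etale paths between $a$ and $b$, measured
against the Frobenius-invariant path. By (\ref{Lang}), its coefficients then
encode the Galois multiple polylogarithms of \cite{W} at Frobenius.

\begin{lemma}\label{paths}
For $\X=\X_m$ or $\X'_m$, the following hold.
\begin{itemize}
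\item[(1)] $\mathcal P_T(a,b)\mathcal P_T(b,c)=\mathcal P_T(a,c)$. The terms of
degree $k$ of the elements of $\mathcal P_T(a,a)\cap\bU_T^k$ are exactly the
homogeneous Lie polynomials of degree $k$ with coefficients in $\Z_p$.
\item[(2)] On $\mathcal P_T(a,b)$, the coefficient of $e_s$ is
$\chi((b-s)/(a-s))$ modulo $\Z_p$.
\item[(3)] Let a similitude of multiplier $\nu$ induce a permutation $\tau$ that
fixes $\infty$. Then $e_s\mapsto\nu e_{\tau(s)}$ maps $\mathcal P_T(a,b)$ onto
$\mathcal P_{\tau T}(\tau a,\tau b)$.
\item[(4)] In the situation of {\rm(L4)}, suppose that $0\in T$ and
$T\cup\{a,b\}\subset\PP^1(K_{m-n})$. Put $\tilde T=\pi^{-1}(T)$. Define
$\pi_*:\bU_{\tilde T}\to\bU_T$ by $e_0\mapsto Ne_0$ and $e_w\mapsto e_{\pi(w)}$
for $w\ne0$. For each $\tilde a$ over $a$, it induces a bijection
\[
\coprod_{\pi(\tilde b)=b}\mathcal P_{\tilde T}(\tilde a,\tilde b)
\longrightarrow\mathcal P_T(a,b).
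\]
\end{itemize}
\end{lemma}

\begin{proof}
The product formula follows from the definition. The rest of (1) is the
Magnus--Witt description of the lower central series of a free group. Part (2)
is the term of degree one in (\ref{Lang}). Part (3) follows from the uniqueness
of $\iota_\alpha$.

In (4), $\Pi_{\tilde T}$ is a subgroup of index $N$ in $\Pi_T$, and we may take
$\alpha_{\tilde a}$ to be the restriction of $\alpha_a$. On this subgroup,
$\iota_a$ and $\pi_*\iota_{\tilde a}$ agree in degree one, and both carry
$\alpha_{\tilde a}$ to $[Q]$. So they are equal. The same holds at $b$. By
(\ref{Lang}), $\pi_*$ therefore maps $\mathcal P_{\tilde T}(\tilde a,\tilde b)$
bijectively onto one of the $N$ cosets of $\iota_a(\Pi_{\tilde T})$ in
$\mathcal P_T(a,b)$. On this coset the coefficient of $e_0$ is
$N\chi(\tilde b/\tilde a)$ modulo $N\Z_p$. Since $\chi$ is injective on $\mu_N$,
different points $\tilde b$ give different cosets.
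\end{proof}

\subsection{Comparison with the geometric line}\label{comparison}
Write $\mathcal P$ and $\mathcal P'$ for the sets attached to $\X_m$ and $\X'_m$.

\begin{proposition}\label{unique}
Let $j\ge0$ and $k\ge2$. For all sufficiently large $m$,
\[
\mathcal P_T(a,b)\,\bU_T^k=\mathcal P'_T(a,b)\,\bU_T^k
\qquad\text{whenever }T\cup\{a,b\}\subset\PP^1(K_j).
\]
\end{proposition}

\begin{proof}
For $k=2$ this follows from Lemma \ref{paths}(1),(2), because the two lines have
the same $\chi$. Assume the assertion for $k$ and all $j$. Fix $j$, put
$\nu=q^{dp^j}$, and let $N=p^n$ be the $p$-part of $(\nu^k-\nu)(\nu^k-1)$. Take
$m\ge j+n$ so large that the assertion holds for $k$ and $j+n$.

Let $T\cup\{a,b\}\subset\PP^1(K_{j+n})$ and $u\in\mathcal P_T(a,b)$. Choose
$u'\in\mathcal P'_T(a,b)$ with $u'\equiv u$ modulo $\bU_T^k$. For a word $W$ of
length $k$ in the $e_s$, put
\[
\delta_W(u)=(\text{coefficient of }W\text{ in }u-u')\in\Q_p/\Z_p .
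\]
By Lemma \ref{paths}(1), this does not depend on $u'$. It is additive under
composition of paths. By the same lemma, if all the $\delta_W$ vanish on
$\mathcal P_T(a,b)$, then $\mathcal P_T(a,b)$ and $\mathcal P'_T(a,b)$ agree
modulo $\bU_T^{k+1}$. So we must show that $\delta_W(u)=0$ when
$T\cup\{a,b\}\subset\PP^1(K_j)$.

By (L1) and Lemma \ref{paths}(3), we may translate by an element of $K_j$ and
assume that $0\in T$ and that $W$ contains the letter $e_0$, say $i\ge1$ times.
Take $\pi$ as in (L4) for $\X_m$. By Remark \ref{geometric}, $\X'_m$ has a cover
that induces the same map over $\PP^1(K_j)$. The preimage of $\PP^1(K_j)$ lies
in $\PP^1(K_{j+n})$. Lift $u$ to $\tilde u$ by Lemma \ref{paths}(4), and put
\[
\Delta(u)=\sum_{\tilde W}\delta_{\tilde W}(\tilde u),
\]
where $\tilde W$ runs over the words that $\pi$ maps to $W$ letter by letter.
The rotations by $\mu_N$ permute these words, and they permute the lifts of $u$
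transitively. By (L1), $\Delta(u)$ is therefore independent of the lift. It
follows that $\Delta$ is additive. If $\tilde u'$ is the element chosen for
$\tilde u$, then $\pi_*\tilde u'$ is an admissible choice of $u'$. Hence
\begin{equation}\label{divisible}
\delta_W(u)=N^i\Delta(u).
\end{equation}

By (L3), on both lines the map $z\mapsto z^\nu$ is induced by a similitude of
multiplier $\nu$. This map fixes $\PP^1(K_j)$ pointwise and permutes each fiber
of $\pi$ over it. By Lemma \ref{paths}(3), $[\nu]$ preserves
$\mathcal P_T(a,b)$, and
\[
\Delta([\nu]u)=\nu^k\Delta(u).
\]
On $\mathcal P_T(a,a)$, the homomorphism $\Delta$ factors through the
abelianization, where $[\nu]$ is multiplication by $\nu$. So $\nu^k-\nu$
annihilates $\Delta$ on $\mathcal P_T(a,a)$. For $u\in\mathcal P_T(a,b)$, the
element $[\nu](u)u^{-1}$ lies in $\mathcal P_T(a,a)$, and $\Delta$ takes the
value $(\nu^k-1)\Delta(u)$ on it. Thus $N\Delta(u)=0$, and (\ref{divisible})
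gives $\delta_W(u)=0$.
\end{proof}

\subsection{The conjugating element}
Let $\bF$ be the pro-unipotent completion of $F$ over $\Q_p$, with lower central
series $\bF^k$.

\begin{lemma}\label{integral}
If $g\in\bF$ and $gxg^{-1}\in F\,\bF^{k+1}$, then $g\in F\,x^{\Q_p}\,\bF^k$.
The same holds with $y$ in place of $x$.
\end{lemma}

\begin{proof}
Suppose that $g\in\bF^i$ with $i<k$, and let $\xi$ be its leading Lie term. Let
$X$ be the leading term of $x$. Then $[\xi,X]$ is the term of degree $i+1$ of
$gxg^{-1}x^{-1}$, so it is integral. The centralizer of $X$ in the free Lie
algebra over $\F_p$ is $\F_pX$. Hence $\xi$ is integral, up to an element of
$\Q_pX$ when $i=1$. So we can move $g$ into $\bF^{i+1}$ by multiplying it by an
element of $F$ on the left and of $x^{\Q_p}$ on the right. This preserves the
hypothesis, and we conclude by induction on $i$.
\end{proof}

\begin{theorem}\label{hard}
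If $\phi\in\GT_p$ satisfies {\rm(d)}, then it satisfies {\rm(a)}.
\end{theorem}

\begin{proof}
By (d) for $k=1$, the parameter $\lambda$ is an integer $q\ge2$. First assume
(\ref{normal}). By Lemma \ref{L12}, $q=\ell^r$. Put $\sigma=\Fr_\ell^r$ and
$T=\{0,1,\infty\}$. The construction of \S\ref{polylog} gives isomorphisms
$\iota_\phi,\iota_\sigma:\bF\to\bU_T$. They do not change when $\phi$ and
$\sigma$ are replaced by positive powers. For $c\in\Z_p^\times$ put
\[
\theta_c=\iota_\phi^{-1}\circ[c]\circ\iota_\sigma,
\qquad\text{so that}\qquad\theta_c\,\sigma\,\theta_c^{-1}=\phi .
\]
We shall find a value of $c$ for which $\theta_c\in\GT_p$.

The pro-algebraic group $\GT$ is an extension of $\mathbb G_m$ by a
pro-unipotent group (\cite[\S\S4--5]{Dr}). It contains the Zariski closures of
the groups generated by $\sigma$ and by $\phi$. These are the tori
$\iota_\sigma^{-1}[\mathbb G_m]\iota_\sigma$ and
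$\iota_\phi^{-1}[\mathbb G_m]\iota_\phi$. Both split the extension, so they are
conjugate by an element of $\GT(\Q_p)$ with $\lambda=1$. By the uniqueness of
$\iota_\sigma$, this element is $\theta_1$. Hence $\theta_c=(c,f_c)$ lies in
$\GT(\Q_p)$ for every $c$. The element $f_c\in\bF^2$ depends continuously
on $c$.

Fix $k\ge2$ and $a\in\F_q\setminus\{0,1\}$. For $\X_m$, the class $A_T$ is that
of $\phi^{p^m}$ on $F$. So $\mathcal P_T(a,a)$ is conjugate to $\iota_\phi(F)$.
For $\X'_m$, specialization identifies $A_T$ with the class of $\sigma^{p^m}$ on
$F$, and the inertia generators become $x^{1/c},y^{1/c}$ for some
$c\in\Z_p^\times$. So $\mathcal P'_T(a,a)$ is conjugate to $[c]\iota_\sigma(F)$.
Taking $m$ large in Proposition \ref{unique}, we obtain $c=c_k\in\Z_p^\times$
and $g\in\bF$ with
\[
g\,\theta_c(F)\,g^{-1}\subset F\,\bF^{k+1}.
\]
The group $\theta_c(F)$ contains $x$ and $f_c^{-1}yf_c$. Lemma \ref{integral}
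gives $g\in Fx^{\Q_p}\bF^k$ and $gf_c^{-1}\in Fy^{\Q_p}\bF^k$. Thus
$f_c\in y^uFx^v\bF^k$ for some $u,v\in\Q_p$. Since $f_c\in\bF^2$, both $u$ and
$v$ lie in $\Z_p$. Hence $f_{c_k}\in F\,\bF^k$.

Let $c$ be a limit point of the sequence $(c_k)$. The subgroups $F\,\bF^k$ are
closed and decreasing, and their intersection is $F$. So
$f_c\in F\cap\bF^2=[F,F]$. The groups $F$ and $P_4$ embed in their pro-unipotent
completions. Therefore $(c,f_c)$ satisfies Drinfeld's relations in the pro-$p$
groups, and $\theta_c\in\GT_p$.

In general, some power $\phi^i$ satisfies (\ref{normal}) as well as (d). So
$q^i$ is a prime power, hence $q=\ell^r$, and
$\phi^i=\theta\,\Fr_\ell^{ri}\,\theta^{-1}$ for some $\theta\in\GT_p$. The
elements $\phi$ and $\theta\,\Fr_\ell^r\,\theta^{-1}$ have the same $i$-th
power, so they give the same isomorphism $\iota$. Both are then equal to
$\iota^{-1}[q]\iota$.
\end{proof}

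Together with Proposition \ref{easy}, this proves Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{density}]
The union of the conjugates of $\rho(G_\Q)$ is compact. By Theorem \ref{main},
it contains the set of elements satisfying (c), and that set contains all
conjugates of Frobenius elements. By Chebotarev's theorem, these are dense in
the union. The last assertion follows because a profinite group is not the union
of the conjugates of a proper closed subgroup.
\end{proof}

\section{Appendix: The profinite case}

The curve $\PP^1\setminus\PP^1(\F_Q)$ is the Kummer cover of degree $Q-1$ of
$\PP^1\setminus\{0,1,\infty\}$. So if covers of degree prime to $p$ are allowed,
the hypothesis can be stated without the higher moduli spaces. Let $\hat F$ be
the profinite fundamental group of $\PP^1\setminus\{0,1,\infty\}$. We define
Lefschetz numbers on its open subgroups as before, with coefficients in $\Q_p$.

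\begin{proposition}
Let $\phi=(\lambda,f)\in\widehat{\GT}$. Let $q\ge2$ be an integer prime to $p$
such that $\lambda\equiv q$ modulo every integer prime to $q$. Suppose that, for
all $k\ge1$, the Lefschetz numbers of $\phi^k$ on the stable open normal
subgroups of $\hat F$ of index prime to $q$ are non-negative integers. Then $q$
is a prime power $\ell^r$, and the image $\phi_p$ of $\phi$ in $\GT_p$ is
conjugate to $\Fr_\ell^r$.
\end{proposition}

\begin{proof}
Put $Q=q^k$ and $N=Q-1$. Let $\tilde F\subset\hat F$ be the group of the cover
$w\mapsto w^N$. The representative $\alpha_1$ of $\phi^k$ fixes all $Q+1$
punctures of this cover, so $L(\alpha_1,\tilde F)=0$. The open characteristic
subgroups of $\tilde F$ of $p$-power index are normal in $\hat F$, of index
prime to $q$. So (\ref{average}) and non-negativity show that $\alpha_1$ defines
a complete line on the maximal pro-$p$ quotient of $\tilde F$.

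The proof of Proposition \ref{cover}(2) uses only (G1)--(G3) and the congruence
$\lambda^k\equiv1\bmod N$. It therefore applies to the profinite groups, with
any such $N$. Passing to pro-$p$ quotients, we find that our line is of type
$\phi_p^k$. Thus $\phi_p$ satisfies (d), and Theorem \ref{hard} applies.
\end{proof}

\begin{thebibliography}{NSW}

\bibitem[A-I]{A-I} G. Anderson and Y. Ihara,
{\em Pro-$l$ branched coverings of $\PP^1$ and higher circular $l$-units},
Ann. of Math. {\bf 128} (1988), 271--293.

\bibitem[BN]{BN} D. Bar-Natan,
{\em On associators and the Grothendieck--Teichm\"uller group I},
Selecta Math. {\bf 4} (1998), 183--212.

\bibitem[Br]{Br} F. Brown,
{\em Mixed Tate motives over $\Z$}, Ann. of Math. {\bf 175} (2012), 949--976.

\bibitem[Ca]{Ca} P. J. Cameron,
{\em Finite permutation groups and finite simple groups},
Bull. London Math. Soc. {\bf 13} (1981), 1--22.

\bibitem[D-M]{D-M} J. D. Dixon and B. Mortimer,
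Permutation Groups, Graduate Texts in Math. {\bf 163}, Springer, 1996, Chapter 7.

\bibitem[Dr]{Dr} V. G. Drinfeld,
{\em On quasitriangular quasi-Hopf algebras and a group closely connected with
$\Gal(\bar\Q/\Q)$}, Leningrad Math. J. {\bf 2} (1991), 829--860.

\bibitem[E-L]{E-L} J. Ellenberg and M. Larsen,
{\em Positive motivic measures are counting measures}, Doc. Math. {\bf 15} (2010).

\bibitem[En]{En} B. Enriquez,
{\em Quasi-reflection algebras and cyclotomic associators},
Selecta Math. {\bf 13} (2007), 391--463.

\bibitem[Fr]{Fr} B. Fresse,
Homotopy of Operads and Grothendieck--Teichm\"uller Groups, Part 1,
Math. Surveys Monogr. {\bf 217}, Amer. Math. Soc., 2017.

\bibitem[H-S]{H-S} D. Harbater and L. Schneps,
{\em Fundamental groups of moduli and the Grothendieck--Teichm\"uller group},
Trans. Amer. Math. Soc. {\bf 352} (2000), 3117--3148.

\bibitem[Ho]{Ho} G. Horel,
{\em Profinite completion of operads and the Grothendieck--Teichm\"uller group},
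Adv. Math. {\bf 321} (2017), 326--390.

\bibitem[I86]{I86} Y. Ihara,
{\em Profinite braid groups, Galois representations and complex multiplications},
Ann. of Math. {\bf 123} (1986), 43--106.

\bibitem[I90]{I90} Y. Ihara,
{\em Braids, Galois groups, and some arithmetic functions},
Proc. Intern. Congress of Math. Kyoto 1990, 99--120.

\bibitem[I-M]{I-M} Y. Ihara and M. Matsumoto,
{\em On Galois actions on profinite completions of braid groups},
Contemp. Math. {\bf 186} (1995), 173--200.

\bibitem[Mc]{Mc} R. McConnel,
{\em Pseudo-ordered polynomials over a finite field},
Acta Arith. {\bf 8} (1963), 127--151.

\bibitem[NSW]{NSW} H. Nakamura, K. Sakugawa and Z. Wojtkowiak,
{\em Polylogarithmic analogue of the Coleman--Ihara formula, I},
Osaka J. Math. {\bf 54} (2017); arXiv:1410.1045.

\bibitem[N-W]{N-W} H. Nakamura and Z. Wojtkowiak,
{\em On explicit formulae for $l$-adic polylogarithms},
Proc. Sympos. Pure Math. {\bf 70} (2002), 285--294.

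\bibitem[OD]{OD} A. O'Desky, {\em A characterization of Jacobi sums}, preprint.

\bibitem[Ta]{Ta} A. Tamagawa,
{\em The Grothendieck conjecture for affine curves},
Compositio Math. {\bf 109} (1997), 135--194.

\bibitem[Wi]{Wi} T. Willwacher,
{\em The Deligne--Drinfeld conjecture after OpenAI}, arXiv:2610.15592.

\bibitem[W]{W} Z. Wojtkowiak,
{\em On $l$-adic iterated integrals I: Analog of Zagier conjecture},
Nagoya Math. J. {\bf 176} (2004), 113--158.

\end{thebibliography}
\end{document}
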